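\documentclass[prd,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}

\begin{document}

\title{Heavy Quark Radiation in the Moli\`ere Theory to All Orders:\\ Convergence of the Expansion for the Angular Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate to all orders the Coulomb corrections to the harmonic oscillator approximation for the transverse momentum distribution of gluons radiated by a heavy quark in a plasma (the Moli\`ere theory, or improved opacity expansion). These corrections were known to first order, and the expansion has been regarded as asymptotic. We prove that, if the screening of the potential is kept, it converges geometrically to the exact BDMPSZ distribution for every quark mass, gluon energy, medium length and matching scale. For a uniform medium the rate is $[1+(\pi^2\omega/4\omega_c)^2]^{-1/2}$ per order, and this rate is exact for almost all values of the parameters. For the Gyulassy--Wang and hard thermal loop potentials the convergence is uniform in the opacity. We also bound the error at each order by the corresponding power of the inverse Coulomb logarithm, and give a rearrangement of the series that converges faster.
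\end{abstract}

\maketitle

\section{Introduction}

Gluon radiation induced by the quark-gluon plasma is described by the BDMPSZ path integral \cite{BDMPS,Z}. It is usually evaluated either in the harmonic oscillator (HO) approximation, which sums soft scatterings but misses the Coulomb tail, or at low orders of the opacity expansion \cite{GLV,W}.

For a quark of mass $m$ and energy $E$ the vacuum radiation is suppressed at angles below $\theta=m/E$. Dokshitzer and Kharzeev argued that the induced radiation is suppressed as well \cite{DK}, while Armesto, Salgado and Wiedemann found that it fills this dead cone \cite{ASW}. The effect is now being tested for charm quarks \cite{CMS}, so it is useful to know how well the analytic approximations represent the underlying theory.

The Moli\`ere theory joins the two approximations by expanding around the oscillator. It was introduced for gluon radiation by Mehtar-Tani \cite{MT}, extended to the full screened potential by Mehtar-Tani and Tywoniuk \cite{MTT}, and carried to second order for the energy spectrum in \cite{BMT}. Blok obtained the first correction to the angular distribution for a heavy quark and found that it enhances the filling of the dead cone \cite{Blok}. Barata et al.\ obtained the same order for massless partons and a general density profile, and describe the series as asymptotic \cite{BMST}. Isaksen, Takacs and Tywoniuk gave formal expressions at all orders for the energy spectrum. They expected that none of the known expansions converges by itself for all lengths and energies \cite{ITT}.

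The path integral can also be evaluated numerically \cite{CHG,FV,AAD,LMS}. Most recently Rodr\'iguez Calvo wrote the massless spectrum at finite opacity as an exact average over a Poisson gas of Gaussian scatterers, which is then sampled by Monte Carlo \cite{RC}. These methods do not decide whether the Moli\`ere series converges. To our knowledge no bound on its error has been proved at any order.

In this paper we find all terms of the series for the heavy quark angular distribution, Eq.~(\ref{allorders}). We prove that for a screened potential it converges to the exact distribution, Eq.~(\ref{main}), and we determine the exact rate, Eq.~(\ref{sharp}). The convergence is uniform in the quark mass and, for the standard potentials, in the opacity. We also prove the fixed order error bound (\ref{fixed}), which covers the approximation of \cite{Blok}.

We use the Gaussian representation of the potential from \cite{RC}, complex scaling of the coordinate \cite{AC,Doss}, and weighted energy estimates of the kind used for heat kernels \cite{Davies}. The singularity that fixes the rate is the one that Arnold found in the opacity series of the pure oscillator \cite{Arnold}. The Moli\`ere series is a linear $\delta$ expansion. For the anharmonic oscillator such expansions are made convergent by letting the trial frequency grow with the order \cite{GKS}. Here it is held fixed.

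Section II sets up the expansion. Section III recalls the oscillator distribution, and Section IV gives the corrections of all orders. Section V treats convergence and errors. Section VI extends the results to the energy loss and to finite gluon energy. The properties of the potentials are collected in the Appendix.

\section{Basic formalism}

\subsection{Basic formulae}

Let the gluon have energy $\omega$ and transverse momentum $\bm k$, and put $M=\theta\omega$. The quark is produced at $t=0$ and the medium occupies $0<t<L$. The soft gluon distribution, including the vacuum part, is \cite{ASW}
\begin{equation}
\omega\frac{dI}{d\omega\,d^2k}=\frac{\alpha_sC_F}{\pi^2}F,\qquad
F=\frac{1}{2\omega^2}\Re\int_0^\infty\! dt\int_0^t\! dt'\!\int\! d^2y\;
e^{-i\bm k\cdot\bm y-\int_t^\infty dt''V(\rho,t'')}\,\nabla_y\cdot\bm D .
\label{start}
\end{equation}
Here $\rho^2=\bm y^2$, adiabatic switching at large times is understood, and $\bm D(\bm y,t;t')=\nabla_{y'}{\cal K}(\bm y,t;\bm y',t')|_{\bm y'=0}$. The propagator obeys
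\begin{equation}
\partial_t{\cal K}=\frac{i}{2\omega}(\nabla_y^2-M^2){\cal K}-V{\cal K},\qquad
{\cal K}|_{t=t'}=\delta(\bm y-\bm y').
\label{schr}
\end{equation}
With $\tau=t-t'$, the vacuum solution gives
\begin{equation}
\bm D_0=-\frac{\omega^2\bm y}{2\pi\tau^2}\exp\Big(\frac{i\omega\rho^2}{2\tau}-\frac{iM^2\tau}{2\omega}\Big).
\label{D0}
\end{equation}

The region $t'>L$ in (\ref{start}) gives the vacuum distribution. In the region $t'<L<t$ the free propagation integrates to $2\omega/[i(k^2+M^2)]$. In the region $t<L$ we integrate by parts in $\bm y$. Since $\bm D$ is odd in $\bm y$, we obtain
\begin{equation}
F=\frac{k^2}{(k^2+M^2)^2}+\Re G[V].
\label{FG}
\end{equation}
For any potential $U$ the functional $G$ is the sum of a boundary and a bulk term,
\begin{gather}
G[U]=\int_0^L\!dt'\!\int\! d^2y\;\bm T_{\rm bd}\cdot\bm D(\bm y,L;t')
+\int_0^L\!dt\int_0^t\!dt'\!\int\! d^2y\;\bm T_t\cdot\bm D(\bm y,t;t'),
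\label{G}\\
\bm T_{\rm bd}=-\frac{i\bm k\sin(\bm k\cdot\bm y)}{\omega(k^2+M^2)},\qquad
\bm T_t=-\frac1{2\omega^2}\nabla_y\,e^{-i\bm k\cdot\bm y-\int_t^Ldt''U(\rho,t'')},
\label{T}
\end{gather}
where $\bm D$ is calculated with the potential $U$.

We call $V(\rho,t)$ {\it screened} if it is analytic for $\Re\rho>0$, vanishes at $\rho=0$, and satisfies
\begin{equation}
|\partial_\rho V|\le c\,(1+|\rho|),\qquad V/\rho^2\to0\quad(|\rho|\to\infty)
\label{screened}
\end{equation}
in each sector $|\arg\rho|\le\varphi_0<\pi/2$, uniformly in $t$. All time dependence is assumed piecewise continuous. The Gyulassy--Wang (GW) and hard thermal loop (HTL) potentials \cite{GW,AGZ} are screened. They are also superpositions of Gaussians,
\begin{equation}
V(\rho,t)=\int_0^\infty ds\,\nu_t(s)\,(1-e^{-s\rho^2}),\qquad\nu_t\ge0,
\label{mix}
\end{equation}
with $\nu_t$ given in the Appendix.

The transverse integrals are of Fresnel type. We define them by rotating the contour,
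\begin{equation}
\bm y=\zeta\bm x,\qquad\rho=\zeta r,\qquad r=|\bm x|,\qquad\zeta=e^{i\varphi},\qquad 0<\varphi<\pi/2,
\end{equation}
with $\bm x$ real. For the potentials (\ref{mix}) each order in opacity is a superposition of Gaussian integrals, and a small rotation gives these their usual values.

We also introduce a cutoff on the dipole size. Let $G^\Lambda$ be (\ref{G}) with the $\bm x$ integration restricted to $r<\Lambda$, and with $\bm D$ replaced by the solution $\bm D^\Lambda$ for the potential $U^\Lambda=U1_{r<\Lambda}$. This potential is bounded and the rotated free evolution is a contraction in $L^2(d^2x)$, so the Dyson series for $\bm D^\Lambda-\bm D_0$ converges. The exact result is $G=\lim_{\Lambda\to\infty}G^\Lambda$. We show in Section V that the limit exists and does not depend on $\varphi$.

\subsection{The Moli\`ere expansion}

Choose any bounded function $a(t)=\hat q(t)/4\ge0$ and write
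\begin{equation}
W=a\rho^2-V,\qquad U_g=a\rho^2-gW=(1-g)a\rho^2+gV,\qquad G(g)=G[U_g].
\end{equation}
The Moli\`ere series is the expansion $G(g)=\sum_nG_ng^n$, taken at $g=1$. Its truncation at order $N$ is
\begin{equation}
F^{(N)}=\frac{k^2}{(k^2+M^2)^2}+\sum_{n=0}^N\Re G_n .
\end{equation}

At small distances the GW and HTL potentials behave as $\frac14\hat q_0(t)\rho^2\ln(1/\mu_*^2\rho^2)$. The usual choice of oscillator is $\hat q=\hat q_0/\lambda$, where $\lambda=1/\ln(Q^2/\mu_*^2)$ and $Q$ is the matching scale. To study dense media we keep $a(t)$ and $Q$ fixed and consider the {\it matched family} of GW or HTL potentials
\begin{equation}
\hat q_0(t)=4\lambda a(t),\qquad\mu_*=Qe^{-1/(2\lambda)},\qquad0<\lambda\le1 .
\label{family}
\end{equation}
The GW opacity is proportional to $\lambda e^{1/\lambda}$, so it is unbounded in this family. In \cite{Blok,BMST} the perturbation is further replaced by its small distance form $W_{\log}=\lambda a\rho^2\ln(Q^2\rho^2)$. We keep the full $W$, as in \cite{MTT}, and return to $W_{\log}$ in Section V\,E.

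\subsection{Qualitative picture}

The convergence will be governed by the number
\begin{equation}
\sigma_0=\min_{u(0)=0}\frac{\frac\omega2\int_0^L\dot u^2dt}{\int_0^La\,u^2dt}>0,
\label{sigma0}
\end{equation}
where $u(t)$ is real, and $\sigma_0=\infty$ if $a\equiv0$. We put
\begin{equation}
g_*=1-i\sigma_0,\qquad R=|g_*|=\sqrt{1+\sigma_0^2}.
\end{equation}
For a uniform medium the minimum is at $u=\sin(\pi t/2L)$, so that
\begin{equation}
\sigma_0=\frac{\pi^2\omega}{4\omega_c},\qquad\omega_c=\frac12\hat qL^2 .
\end{equation}

The heuristic reason is as follows. Singularities in $g$ come from large dipoles, for which only the term $(1-g)a\rho^2$ matters. In momentum broadening nothing else limits the dipole size, and a singularity appears at $g=1$. A radiated gluon, however, starts at $\rho=0$ and has a finite time to move away. At $g=1-i\sigma$ it moves in a real confining oscillator. When $\sigma$ reaches $\sigma_0$, a quarter of the period fits into the medium and all trajectories leave it with zero transverse momentum. This focusing is the first singularity, and it lies outside the unit circle.

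\section{The oscillator distribution for an arbitrary profile}

We need the known HO result in a form valid for any $a(t)$ \cite{ASW,Arnold,BMST}. Define $S(t,t')$, $A(t)$ and $Z(t,t')$ by
\begin{equation}
\ddot S=\frac{2i}{\omega}aS,\quad S(t',t')=0,\quad\dot S(t',t')=1,\qquad
A=\int_t^La\,dt'',\qquad Z=\dot S+\frac{2i}{\omega}AS,
\label{S}
\end{equation}
where the dot is $\partial_t$. Multiplying the equation by $\bar S$ and integrating gives $\Re\bar SZ=\Re\bar S\dot S=\int_{t'}^t|\dot S|^2>0$. Hence $S$, $\dot S$ and $Z$ do not vanish for $t>t'$. The oscillator propagator gives
\begin{equation}
\bm D_{\rm HO}=-\frac{\omega^2\bm y}{2\pi S^2}\exp\Big(\frac{i\omega\dot S}{2S}\rho^2-\frac{iM^2\tau}{2\omega}\Big).
\end{equation}
Doing the Gaussian integrals in (\ref{G}), we find
\begin{align}
G_{\rm HO}[a]={}&-\frac{ik^2}{\omega(k^2+M^2)}\int_0^L\!dt'\,
\frac{1}{\dot S^2}\exp\Big(-\frac{ik^2S}{2\omega\dot S}-\frac{iM^2\tau}{2\omega}\Big)\Big|_{t=L}\nonumber\\
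&+\frac1{2\omega^2}\int_0^L\!dt\int_0^t\!dt'\,
\Big(\frac{4A}{Z^2}+\frac{k^2\dot S}{Z^3}\Big)
\exp\Big(-\frac{ik^2S}{2\omega Z}-\frac{iM^2\tau}{2\omega}\Big).
\label{GHO}
\end{align}
For $a=0$ the two terms add up to the imaginary number $-ik^2L/[\omega(k^2+M^2)]$, so there is no induced radiation, as required.

We also need a bound on the ray $\varphi=\pi/8$. The exponent of ${\cal K}_{\rm HO}$ is $-\zeta^2\int(-i\omega\dot{\bm x}^2/2+a\bm x^2)dt$, evaluated on the complex classical path. The imaginary part of this path vanishes at both ends. By stationarity we may therefore replace $\dot{\bm x}^2$ and $\bm x^2$ by $|\dot{\bm x}|^2$ and $|\bm x|^2$. The real part of the exponent is then at most its vacuum value. Since $S/\tau$ is continuous and nonzero,
\begin{equation}
|{\cal K}_{\rm HO}|\le C|{\cal K}_0|,\qquad|\bm D_{\rm HO}|\le C|\bm D_0| .
\label{gauss}
\end{equation}

\section{Coulomb corrections to all orders}

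The term $G_n$ contains $n$ insertions of $W$ at times $t_1,\dots,t_n$. An insertion with $t'<t_j<t$ belongs to the propagator, and one with $t_j>t$ belongs to the broadening factor. Following \cite{RC}, we treat both as impulses in the oscillator strength.

Define an operation on functions of $s\ge0$,
\begin{equation}
{\cal W}_tf=-a(t)f'(0)+\int_0^\infty ds\,\nu_t(s)\,[f(s)-f(0)] .
\end{equation}
By (\ref{mix}), $W(\rho,t)={\cal W}_t\,e^{-s\rho^2}$. Inserting $e^{-s_j\rho^2}$ at time $t_j$ is the same as adding $s_j\delta(t-t_j)$ to $a(t)$.

On the ray $\varphi=\pi/8$ we have $|1-e^{-s\rho^2}|\le\min(2,sr^2)$ and $|\partial_\rho e^{-s\rho^2}|\le2sr\,e^{-sr^2/\sqrt2}$. The integrals of both bounds with $\nu_t$ are at most $C(1+r^2)$. By (\ref{gauss}) all integrals then converge absolutely, the only singularity being the integrable one in $\int d^2x|\bm D_0|\propto\tau^{-1/2}$. We may thus do the transverse integrals first, and we obtain
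\begin{equation}
G_n=\int\limits_{0<t_1<\dots<t_n<L}\!\!dt_1\cdots dt_n\;{\cal W}_{t_1}\cdots{\cal W}_{t_n}\;
G_{\rm HO}\Big[a+\sum_{j=1}^ns_j\delta(t-t_j)\Big],
\label{allorders}
\end{equation}
where ${\cal W}_{t_j}$ acts on $s_j$.

No new differential equation has to be solved. Each impulse changes $\dot S$ by $2is_jS/\omega$, so in (\ref{GHO}) one substitutes
\begin{align}
A&\to A+\sum_{t_j>t}s_j,\nonumber\\
S(t,t')&\to S(t,t')+\sum_{p\ge1}\Big(\frac{2i}\omega\Big)^p\!\!\sum_{t'<t_{j_1}<\dots<t_{j_p}<t}\!\!
s_{j_1}\cdots s_{j_p}\,S(t,t_{j_p})\cdots S(t_{j_2},t_{j_1})S(t_{j_1},t').
\end{align}
For a uniform medium $S=\sinh(\Omega\tau)/\Omega$ with $\Omega^2=i\hat q/2\omega$.

For $n=1$ there are three contributions: the bulk term with $t_1>t$, the bulk term with $t_1<t$, and the boundary term. They correspond to the three Coulomb terms of \cite{Blok}, now with the screening included. At the centre of the dead cone ($k=0$, $M>0$) only the term $4A/Z^2$ of (\ref{GHO}) survives, at every order.

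\section{Convergence}

In this section $M\ge0$ is arbitrary and $|\bm k|\le k_{\max}$, with $k_{\max}$ any fixed number. Constants may depend on $\omega$, $L$, $a$, $Q$ and $k_{\max}$. They do not depend on $M$, $\bm k$, the cutoffs or the order of the expansion.

\subsection{Contribution of large dipoles}

Put $\kappa=\sin2\varphi>0$ and fix $0\le\sigma<\sigma_0$. We first construct two Gaussian weights. Consider the Riccati equations
\begin{equation}
\dot\beta_j+\frac2\omega\beta_j^2+\sigma a+\epsilon=0,\qquad\beta_j(L)=j\epsilon,\qquad j=1,2 .
\label{ric}
\end{equation}
For $\epsilon=0$ the solution is $\omega\dot u/2u$, where $\ddot u=-2\sigma au/\omega$, $u(L)=1$ and $\dot u(L)=0$. Suppose $u$ had a zero $t_0\in[0,L)$. Extended by zero to $t<t_0$, it would give the ratio in (\ref{sigma0}) the value $\sigma<\sigma_0$, which is impossible. So the solution exists on all of $[0,L]$.

By continuity the solutions also exist for some $\epsilon>0$, which we now fix. There are then $b_1,\eta>0$ such that on $[0,L]$
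\begin{equation}
\beta_1(t)\ge\epsilon+\int_t^L(\sigma a+\epsilon)\,dt'',\qquad
\beta_2-\beta_1\ge b_1,\qquad\frac{2t}{\omega}\beta_2(t)\le1-\eta .
\label{beta}
\end{equation}
The first inequality follows by integrating (\ref{ric}). The second holds because distinct solutions do not meet. The third follows from $d(1/\beta_2)/dt\ge2/\omega$, which gives $1/\beta_2(t)\ge1/\beta_2(0)+2t/\omega$. We define
\begin{equation}
\Phi_j=\kappa\beta_j(t)r^2,\qquad\|f\|_{(j)}=\|e^{\Phi_j}f\|_{L^2(d^2x)} .
\end{equation}

Now let $0\le\Lambda\le\Lambda'$. Let $U$ be any potential with $U(0,t)=0$ such that, for $\rho=e^{i\varphi}r$ and $r<\Lambda'$,
\begin{equation}
|\partial_\rho U|\le c\,(1+r),\qquad\Re U\ge-\kappa\,[\sigma a(t)+\epsilon]\,r^2-\gamma ,
\label{hyp}
\end{equation}
with constants $c,\gamma\ge0$. On the rotated contour the equation of motion with a source $J$ reads
\begin{equation}
\partial_tf=\frac{\alpha}{2\omega}\nabla_x^2f-\Big(\frac{iM^2}{2\omega}+U^\Lambda\Big)f+J,\qquad f(t')=0,
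\label{rot}
\end{equation}
where $\alpha=ie^{-2i\varphi}=\kappa+i\cos2\varphi$. Put $\psi=e^{\Phi}f$ with $\Phi=\Phi_j$. Integration by parts gives
\begin{align}
\Re\,\alpha\!\int\bar\psi\,e^{\Phi}\nabla^2(e^{-\Phi}\psi)
&=-\Re\,\alpha\!\int\Big(|\nabla\psi|^2-|\nabla\Phi|^2|\psi|^2+2i\nabla\Phi\cdot\Im(\bar\psi\nabla\psi)\Big)\nonumber\\
&\le\int\Big(-\kappa|\nabla\psi|^2+\kappa|\nabla\Phi|^2|\psi|^2+2|\cos2\varphi|\,|\nabla\Phi||\psi||\nabla\psi|\Big)\nonumber\\
&\le\frac1\kappa\int|\nabla\Phi|^2|\psi|^2 .
\end{align}
By (\ref{ric}) and (\ref{hyp}),
\begin{equation}
\partial_t\Phi+\frac{|\nabla\Phi|^2}{2\omega\kappa}-\Re U^\Lambda=-\kappa(\sigma a+\epsilon)r^2-\Re U^\Lambda\le\gamma .
\end{equation}
The mass term is imaginary and does not change the norm. Hence $d\|\psi\|/dt\le\gamma\|\psi\|+\|J\|_{(j)}$, and
\begin{equation}
\|f(t)\|_{(j)}\le e^{\gamma L}\int_{t'}^tdt''\,\|J(t'')\|_{(j)} .
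\label{energy}
\end{equation}
To justify the unbounded weight, use first $\min(\Phi,\Phi_{\max})$, with $\Phi_{\max}$ so large that the cap acts only where $U^\Lambda=0$. Then let $\Phi_{\max}\to\infty$. The same estimate holds with $\Lambda'$ in place of $\Lambda$.

We apply (\ref{energy}) twice. From (\ref{D0}) and the last inequality in (\ref{beta}),
\begin{equation}
e^{\Phi_2}|\bm D_0|\le\frac{\omega^2r}{2\pi\tau^2}\,e^{-\eta\kappa\omega r^2/2\tau}.
\end{equation}
Since $|U|\le c(r+r^2)$, rescaling $r$ by $\sqrt\tau$ gives
\begin{equation}
\int d^2x\,e^{\Phi_2}|\bm D_0|\le C\tau^{-1/2},\qquad\|U^{\Lambda'}\bm D_0\|_{(2)}\le C\tau^{-1/2}.
\label{src}
\end{equation}
The function $\bm D^{\Lambda'}-\bm D_0$ solves (\ref{rot}) with cutoff $\Lambda'$ and source $-U^{\Lambda'}\bm D_0$. Therefore
\begin{equation}
\|\bm D^{\Lambda'}-\bm D_0\|_{(2)}\le C .
\label{b1}
\end{equation}
The function $\bm D^{\Lambda'}-\bm D^\Lambda$ solves (\ref{rot}) with cutoff $\Lambda$ and source $-U1_{\Lambda<r<\Lambda'}\bm D^{\Lambda'}$. We estimate this source by (\ref{src}), (\ref{b1}) and $e^{\Phi_1-\Phi_2}\le e^{-\kappa b_1r^2}$. With $b=\kappa b_1/2$ we get
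\begin{equation}
\|\bm D^{\Lambda'}-\bm D^\Lambda\|_{(1)}\le Ce^{-b\Lambda^2}.
\label{b2}
\end{equation}

It remains to bound the functions (\ref{T}). We have $|\bm T_{\rm bd}|\le re^{k_{\max}r}/\omega$ for every $M$. For $\bm T_t$ we use (\ref{hyp}) and the first inequality in (\ref{beta}). In both cases, for $r<\Lambda'$,
\begin{equation}
e^{-\Phi_1}|\bm T|\le C(1+r)\,e^{k_{\max}r-\kappa\epsilon r^2},
\label{Tbound}
\end{equation}
and the right side is bounded and square integrable. The transverse integral in $G^{\Lambda'}-G^\Lambda$ is
\begin{equation}
\int_{r<\Lambda}\bm T\cdot(\bm D^{\Lambda'}-\bm D^\Lambda)
+\int_{\Lambda<r<\Lambda'}\bm T\cdot(\bm D^{\Lambda'}-\bm D_0)
+\int_{\Lambda<r<\Lambda'}\bm T\cdot\bm D_0 .
\end{equation}
The first two terms are at most $Ce^{-b\Lambda^2}$, by the Schwarz inequality with (\ref{b2}) and (\ref{b1}). The third is at most $Ce^{-b\Lambda^2}\tau^{-1/2}$ by (\ref{src}). Integrating over time, we conclude that {\it (\ref{hyp}) implies}
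\begin{equation}
|G^{\Lambda'}-G^\Lambda|\le Ce^{-b\Lambda^2}.
\label{key}
\end{equation}
The constants depend on $U$ and $\varphi$ only through $c$, $\gamma$, $\sigma$ and a lower bound on $\kappa$. Taking $\Lambda=0$ gives $|G^{\Lambda'}|\le C$.

\subsection{Convergence of the series}

Let $V$ be screened. On the rotated contour
\begin{equation}
\Re\,(1-g)a\rho^2=\kappa P\,ar^2,\qquad P(g,\varphi)=(1-\Re g)\cot2\varphi+\Im g .
\end{equation}
Call the pair $(g,\varphi)$ admissible if $P>-\sigma_0$. For such a pair choose $\sigma$ with $\max(0,-P)<\sigma<\sigma_0$, and the corresponding $\epsilon$. By (\ref{screened}) there is a $\gamma$ with $|gV|\le\kappa\epsilon r^2+\gamma$. This is the only use of screening. Thus $U_g$ satisfies (\ref{hyp}) for all $r$, uniformly near the given pair, and $G^\Lambda$ converges there uniformly by (\ref{key}).

To remove the dependence on $\varphi$, allow $|\zeta|\ne1$. The Dyson series shows that $G^\Lambda(g,\zeta)$ is analytic in $g$ and $\zeta$. A real rescaling of $\zeta$ only rescales $\Lambda$. The limit is therefore analytic in $\zeta$ and independent of $|\zeta|$, so it is locally independent of $\zeta$. For each $g$ the admissible angles form an interval, because $P$ is linear in $\cot2\varphi$. Hence $G(g)$ is single valued.

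As $\cot2\varphi$ takes all real values, an admissible angle exists unless $\Re g=1$ and $\Im g\le-\sigma_0$. At $g=1$ every angle is admissible. So {\it $G(g)$ is analytic in the whole plane cut along the ray}
\begin{equation}
\Gamma=\{\,1-i\sigma:\ \sigma\ge\sigma_0\,\}.
\end{equation}

Its Taylor coefficients at $g=0$ are the usual Moli\`ere terms. Indeed, by (\ref{b1}) and (\ref{b2}) the limit $\bm D-\bm D_0$ is analytic in $g$ in the weighted norms, and $\bm D$ solves the equation without cutoff. Its coefficients obey the oscillator equation with $W$ times the preceding coefficient as the source. At $\varphi=\pi/8$ this equation is dissipative, so its square integrable solution is unique and is given by the Dyson integral with ${\cal K}_{\rm HO}$.

The point of $\Gamma$ nearest to the origin is $g_*$. Cauchy's inequality on the circle $|g|=R'<R$ gives $|G_n|\le CR'^{-n}$, and we arrive at our main result. {\it For every screened potential, all $\omega,L>0$, every bounded $a(t)\ge0$ and every $1<R'<R$, there is a constant $C$ such that}
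\begin{equation}
|F-F^{(N)}|\le C\,R'^{-N},\qquad R=\sqrt{1+\sigma_0^2},
\label{main}
\end{equation}
{\it for all $N\ge0$, $M\ge0$ and $|\bm k|\le k_{\max}$.} In particular the sum does not depend on the matching scale.

One may use different oscillators in the propagator and in the broadening factor, as in \cite{BMST}. The proof is unchanged if $\sigma_0$ is calculated from the larger of the two. For $a\equiv0$ the cut disappears. The ordinary opacity series thus has an infinite radius of convergence, even for the HTL potential, whose total scattering rate is infinite.

\subsection{Uniformity in the opacity}

So far the constant in (\ref{main}) depends on the potential. We now show that one constant serves the whole matched family (\ref{family}). Consider the domain
\begin{equation}
{\cal D}=\{\Re g<1\}\cup\{\Im g>-\sigma_0\},
\end{equation}
which contains the disc $|g|<R$. Each $g\in{\cal D}$ has an admissible angle $\varphi<\pi/4$. Choose $\sigma$ and $\epsilon$ as before.

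By Eq.~(\ref{A2}) of the Appendix, $W=h\,a\rho^2+O(\lambda(1+r^2))$ with a real function $0\le h\le1$. Therefore
\begin{align}
\Re U_g&\ge[(1-h)\cos2\varphi+h\kappa P]\,ar^2-C|g|\lambda(1+r^2)\nonumber\\
&\ge-\kappa\sigma ar^2-C|g|\lambda(1+r^2).
\end{align}
This gives the second condition in (\ref{hyp}) for all $\lambda$ below some $\lambda_0>0$. For $\lambda_0\le\lambda\le1$ the screening mass is bounded below, so (\ref{screened}) holds uniformly and the argument of Section V\,B applies. The first condition in (\ref{hyp}) holds uniformly by (\ref{A2}).

Thus $G(g)$ is bounded on compact subsets of ${\cal D}$ independently of $\lambda$. {\it In the matched family, (\ref{main}) holds with a constant that does not depend on the opacity.}

The ordinary opacity series does not share this property. As $\lambda\to0$ its terms tend to those of the opacity series of the pure oscillator. For the massless energy spectrum that series diverges when $\sigma_0<1$ \cite{Arnold}.

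\subsection{The exact rate}

We next show that $R$ cannot be increased. Let $a\not\equiv0$ and replace $V$ by $vV$, where $v$ scales the density. Regard $p=(v,k^2,M^2)$ as a point of $\mathbb C^3$.

The function $(k^2+M^2)G_n$ is entire in $p$. The estimates of Sections V\,A and V\,B hold for it on compact sets of $p$, since $M^2$ enters $\bm D$ only through the factor $e^{-iM^2\tau/2\omega}$. Let $H_n(p)$ be the entire function equal to $(k^2+M^2)\Re G_n$ for real $p$. Then $|H_n|\le CR'^{-n}$ on compact sets for each $R'<R$. Put
\begin{equation}
\chi(p)=\limsup_{n\to\infty}\frac1n\ln|H_n(p)|\le-\ln R .
\end{equation}

We use three standard facts about a sequence of plurisubharmonic functions that is locally bounded above \cite{BT,Klimek}.
\begin{enumerate}
\item The upper semicontinuous regularization $\chi^*$ of its upper limit $\chi$ is plurisubharmonic or identically $-\infty$. If it is bounded above on $\mathbb C^3$, it is constant.
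\item If $\chi\le\chi_0$ everywhere, then on each compact set the members of the sequence are eventually below any number larger than $\chi_0$ (Hartogs' lemma).
\item The equality $\chi=\chi^*$ holds outside a pluripolar set, and such a set meets $\mathbb R^3$ in a set of measure zero.
\end{enumerate}
So $\chi^*$ is constant. Suppose that it is smaller than $-\ln R$. Then $|H_n|\le R_1^{-n}$ near $p=0$ for some $R_1>R$ and all large $n$. By Cauchy's inequality the series
\begin{equation}
\sum_ng^n\,(\partial_{k^2}-\partial_{M^2})H_n\big|_{p=0}
\label{test}
\end{equation}
has a radius of convergence larger than $R$.

This series can be summed. At $v=0$ we have $G(g)=G_{\rm HO}[(1-g)a]$, and the difference of derivatives removes the bulk term. The Wronskian identity $\partial_{t'}(S/\dot S)=-1/\dot S^2$ turns the boundary term into
\begin{equation}
Y(g)=-\frac i\omega\int_0^L\frac{dt'}{\dot S(L,t')^2}=-\frac i\omega\,\frac{S(L,0)}{\dot S(L,0)},\qquad
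\ddot S=\frac{2i}\omega(1-g)aS .
\end{equation}
Hence (\ref{test}) equals the meromorphic function $\frac12[Y(g)+\overline{Y(\bar g)}]$.

At $g=g_*$ the equation is $\ddot S=-2\sigma_0aS/\omega$. Its solution is the minimizer of (\ref{sigma0}), for which $\dot S(L,0)=0$ and $S(L,0)\ne0$. So $Y$ has a pole at $g_*$. At $\bar g_*$ the sign in the equation is reversed, $\dot S>0$, and $Y$ is regular. Thus (\ref{test}) has a pole at $|g|=R$, which is a contradiction.

We conclude that {\it for every screened potential and almost all values of the density factor $v$, the momentum and the mass,}
\begin{equation}
\limsup_{n\to\infty}|\Re G_n|^{1/n}=\frac{1}{\sqrt{1+\sigma_0^2}} .
\label{sharp}
\end{equation}

\subsection{The error at fixed order}

Equation (\ref{main}) does not show the small parameter $\lambda$. To obtain it, take the matched family and $\varphi=\pi/8$, $\sigma=0$. Split $G$ according to the dipole size:
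\begin{equation}
G=\sum_{j\ge0}\Delta_j,\qquad\Delta_j=G^{\Lambda_{j+1}}-G^{\Lambda_j},\qquad\Lambda_j^2=j/Q^2 .
\end{equation}
Each $\Delta_j$ is entire in $g$, and the sum converges uniformly near the segment $[0,1]$.

For $g_0\in[0,1]$ we have $\Re U_{g_0}\ge0$ by (\ref{mix}). For $r<\Lambda_{j+1}$, Eq.~(\ref{A1}) gives
\begin{equation}
|W|\le C\lambda\ln(j+2)\,(1+r^2),\qquad|\partial_\rho W|\le C\lambda\ln(j+2)\,(1+r).
\end{equation}
Hence $U_g=U_{g_0}-(g-g_0)W$ satisfies (\ref{hyp}) for $r<\Lambda_{j+1}$ whenever
\begin{equation}
|g-g_0|\le d_j=\frac{d}{\lambda\ln(j+2)},
\end{equation}
where $d$ is a small constant. By (\ref{key}), $|\Delta_j|\le Ce^{-b'j}$ in these discs, with $b'=b/Q^2$. Cauchy's inequality then bounds the $(N+1)$th derivative of $\Delta_j$ on $[0,1]$. Its Taylor remainder at $g=1$ is at most $Ce^{-b'j}d_j^{-N-1}$.

To sum over $j$, put $n=N+1$ and $B=\max(3,2/b')$. From $\ln(j+2)\le\ln(Bn)+(j+2)/(Bn)$ we get $\ln^n(j+2)\le\ln^n(Bn)\,e^{(j+2)/B}$. The sum converges, and {\it for all $N\ge0$ and $0<\lambda\le1$}
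\begin{equation}
|F-F^{(N)}|\le C\,\big[C\lambda\ln(N+2)\big]^{N+1}.
\label{fixed}
\end{equation}

Now replace $W$ by $W_{\log}$. By (\ref{A3}) and (\ref{gauss}), each $G_n$ changes by $O(\mu_*/Q)=O(e^{-1/(2\lambda)})$. So the series with the logarithmic potential also has an error $O(\lambda^{N+1})$ at each fixed order, relative to the exact screened distribution. In particular, the first order approximation of \cite{Blok}, with $\mu_*$ as the infrared scale, has an error $O(\lambda^2)$ uniformly in the quark mass, inside and outside the dead cone.

\subsection{Faster summation}

For $\omega\ll\omega_c$ the rate $1/R\simeq1-\sigma_0^2/2$ is slow. Since the domain of analyticity is known, it can be improved by the standard device of a conformal map. Put
\begin{equation}
\xi(g)=[\,i(g-g_*)]^{\pi/\Theta},\quad-\Theta<\arg\,i(g-g_*)<0,\qquad
w(g)=\frac{\xi(g)-\xi_0}{\xi(g)-\bar\xi_0},\quad\xi_0=\xi(0).
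\end{equation}
For $\Theta=2\pi$ the function $w$ maps the cut plane onto the unit disc. For $\Theta=3\pi/2$ it does the same for ${\cal D}$. The inverse map is
\begin{equation}
g(w)=g_*-i\Big(\frac{\xi_0-w\bar\xi_0}{1-w}\Big)^{\Theta/\pi},\qquad g(0)=0 .
\end{equation}
Write $g(w)^n=\sum_{l\ge n}c_{nl}w^l$ and $w_1=w(1)$. Truncating the expansion of $G(g(w))$ in $w$ gives
\begin{equation}
\tilde F^{(N)}=\frac{k^2}{(k^2+M^2)^2}+\Re\sum_{n=0}^N\Big(\sum_{l=n}^Nc_{nl}\,w_1^l\Big)G_n .
\label{conf}
\end{equation}
This uses the same terms $G_0,\dots,G_N$, with weights that depend only on $\sigma_0$, $\Theta$ and $N$.

Since $G(g(w))$ is analytic in the unit disc, $|F-\tilde F^{(N)}|\le Cq^N$ for every $q$ with $|w_1|<q<1$. For $\Theta=3\pi/2$ the constant is uniform in the opacity, by Section V\,C. The rate follows from $1-|w_1|^2=4\Im\xi(1)\Im\xi_0/|\xi(1)-\bar\xi_0|^2$. For small $\sigma_0$,
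\begin{equation}
1-|w_1|\simeq\tfrac32\sigma_0^{2/3}\quad(\Theta=3\pi/2),\qquad
1-|w_1|\simeq\sqrt{2\sigma_0}\quad(\Theta=2\pi).
\end{equation}
The number of orders needed per digit at large $N$ thus falls from $O((\omega_c/\omega)^2)$ to $O((\omega_c/\omega)^{2/3})$ or $O((\omega_c/\omega)^{1/2})$.

As an example take $\hat q=0.3$ GeV$^3$, $L=4$ fm and $\omega=10$ GeV, so that $\sigma_0\simeq0.40$. The formulae above give $1/R\simeq0.93$, while $|w_1|\simeq0.49$ for $\Theta=3\pi/2$ and $|w_1|\simeq0.39$ for $\Theta=2\pi$.

\section{Energy loss and phase space constraints}

\subsection{Energy spectrum}

The bounds are uniform for $|\bm k|\le k_{\max}$. They therefore hold for the spectrum $\omega\,dI/d\omega$ with the constraint $|\bm k|\le\omega$, and for the radiation inside the dead cone $|\bm k|\le\theta\omega$.

They also hold without a constraint. Integrating (\ref{start}) over all $\bm k$ sets $\bm y=0$. We subtract the vacuum term, use $\bm D-\bm D_0=-\int{\cal K}_0U\bm D$, and integrate the free propagator over its final time. The induced spectrum becomes
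\begin{equation}
\omega\frac{dI}{d\omega}=\frac{2\alpha_sC_F}{\pi\omega}\Re\,i\int_0^L\!dt\int_0^t\!dt'\!\int\! d^2y\;
MK_1(M\rho)\,U(\rho,t)\,\frac{\bm y}{\rho}\cdot\bm D(\bm y,t;t'),
\end{equation}
where $K_1$ is the modified Bessel function. This has the form of the bulk term in (\ref{G}). The function $M\rho K_1(M\rho)$ is bounded on each rotated ray, so the factor multiplying $\bm D$ is at most $C(1+r)$ and satisfies (\ref{Tbound}). Hence (\ref{main}), its uniformity in the opacity, (\ref{fixed}) and the summation (\ref{conf}) all carry over. At $M=0$ this proves the convergence of the soft gluon series of \cite{MTT}.

\subsection{Finite gluon energy}

In \cite{Blok} a finite energy fraction $0<z<1$ is included by keeping the form of (\ref{start}), multiplying by the splitting function, and using the three-body potential. This amounts to the substitutions
\begin{equation}
\omega\to z(1-z)E,\qquad M\to zm,\qquad
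V(\rho)\to\frac12\Big[V(\rho)+V((1-z)\rho)-\frac{1}{N_c^2}V(z\rho)\Big].
\end{equation}
The new potential is again screened. It has the form (\ref{mix}) with a weight that need not be positive. Positivity was not used for (\ref{allorders}), (\ref{main}), (\ref{sharp}) or the convergence of (\ref{conf}), so these results hold in this model too. For a uniform medium $\sigma_0=\pi^2z(1-z)E/(2\hat qL^2)$. The complete distribution at finite $z$ involves further colour correlators \cite{LMS}, which we have not treated.

\section{Conclusions}

We have obtained the Moli\`ere expansion of the heavy quark angular distribution to all orders, for an arbitrary bounded density profile. For any screened potential its sum is the exact BDMPSZ distribution. The rate of convergence is $(1+\sigma_0^2)^{-1/2}$. It depends on the gluon energy and the reference oscillator, but not on the quark mass or the shape of the potential. For the GW and HTL potentials the convergence is uniform in the opacity, and the error after $N$ orders is $O(\lambda^{N+1})$. The radiation inside the dead cone can therefore be calculated to any accuracy within this one expansion.

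The results have two limitations. First, the rates are explicit but the constants $C$ have not been evaluated, and they may be large for $\omega\ll\omega_c$ or large $k_{\max}$. The accuracy of the first few orders at realistic parameters remains a numerical question, which we have not studied. Second, the logarithmic potential is not screened. For its series we have proved the estimate at fixed order, and we do not claim convergence.

\appendix*
\section{The GW and HTL potentials}

Both potentials have the form $V=\frac14\hat q_0(t)\rho^2\ell(x)$ with $x=\mu\rho$, where $\mu$ is the screening mass \cite{BMST}:
\begin{align}
\ell_{\rm GW}&=\frac{4}{x^2}[1-xK_1(x)],&
\nu_t&=\frac{\hat q_0}{4s^2}\,e^{-\mu^2/4s},&
\mu_*^2&=\tfrac14\mu^2e^{2\gamma_E-1},\\
\ell_{\rm HTL}&=\frac{8}{x^2}\Big[K_0(x)+\ln\frac x2+\gamma_E\Big],&
\nu_t&=\frac{\hat q_0}{\mu^2s}\,\big(1-e^{-\mu^2/4s}\big),&
\mu_*^2&=\tfrac14\mu^2e^{2\gamma_E-2}.
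\end{align}
The first weight follows from $\int_0^\infty ds\,s^{-2}e^{-\mu^2/4s-s\rho^2}=4\rho K_1(\mu\rho)/\mu$. The second follows because the HTL potential is the GW potential averaged over squared screening masses between $0$ and $\mu^2$.

The function $\ell$ is analytic for $\Re x>0$. In each closed subsector, $\ell=\ln(1/\mu_*^2\rho^2)+O(x^2\ln x)$ at small $x$ and $\ell=O(x^{-2}\ln x)$ at large $x$. Both expansions may be differentiated. This gives (\ref{screened}) for bounded $\hat q_0(t)$. It also gives, for all $x$ in the subsector and with $\ln_+=\max(\ln,0)$,
\begin{equation}
\ell=\ln_+\frac1{\mu_*^2r^2}+O(1),\qquad x\ell'=O(1),\qquad
\ell+\ln(\mu_*^2\rho^2)=O(x),\qquad x\ell'+2=O(x).
\end{equation}

In the matched family $V=\lambda a\rho^2\ell$ and $1-\lambda\ln(1/\mu_*^2r^2)=\lambda\ln(Q^2r^2)$. Therefore
\begin{equation}
W=a\rho^2(1-\lambda\ell)=a\rho^2\big[\min\big(1,\lambda\ln(Q^2r^2)\big)+O(\lambda)\big].
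\end{equation}
Put $h=\min\big(1,\lambda\ln_+(Q^2r^2)\big)$, and note that $r\ln_+(1/Q^2r^2)$ is bounded. With constants independent of $\lambda$ we obtain
\begin{gather}
|W|+r|\partial_\rho W|\le C\lambda r^2\big(1+|\ln(Q^2r^2)|\big),\label{A1}\\
|W-h\,a\rho^2|\le C\lambda(1+r^2),\qquad|\partial_\rho V|\le C(1+r),\label{A2}\\
|W-W_{\log}|+r|\partial_\rho(W-W_{\log})|\le C\lambda\mu_*r^3 .\label{A3}
\end{gather}

\end{document}
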